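\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Galois Groups Via Odd Torsion on $X_0(11)$ and $X_0(19)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark proved that if elliptic curves over $\Q$ of odd analytic rank have
positive rank, then $PSL_2(\F_p)$ is the Galois group of infinitely many
extensions of $\Q$ whenever $p \equiv 1 \pmod 4$ is a nonsquare modulo $11$
or $19$. His argument rests on complex multiplication, on Shih's theorem and,
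through a criterion of Serre, on Faltings' theorem. We give a short proof from
textbook facts about elliptic and modular curves. It turns on the fact that
$X_0(11)$ and $X_0(19)$ have an odd number of points, both over $\Q$ and over
$\F_5$. An independent appendix removes the hypothesis on ranks in the case
of $11$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Inverse Galois Problem asks whether each finite group $G$ is a
Galois group over $\Q$. One may ask for more: that $G$ occur \emph{infinitely
often}, meaning for infinitely many linearly disjoint extensions of $\Q$, or
that it occur \emph{regularly}, meaning for an extension of $\Q(t)$ in which
$\Q$ is algebraically closed. By Hilbert's irreducibility theorem the second
property implies the first.

\medskip\noindent
The group $PSL_2(\F_p)$ occurs regularly when one of $2$, $3$, $7$ is a
nonsquare modulo $p$, by work of Shih \cite{Shih}, and when $5$ is, by work of
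Malle \cite{Malle}. Zywina \cite{Zywina} has realized it over $\Q$ for every
$p$, using the cohomology of an elliptic surface. His construction supplies
one extension for each $p$, and does not show that the group occurs infinitely
often.

\medskip\noindent
Shih's method produces a $PSL_2(\F_p)$-covering of a twist $C(N,p)$ of
$X_0(N)$. Serre \cite[\S 5.4]{TGT} observed that the covering can still be
specialized when $C(N,p)$ is an elliptic curve of positive rank, with
Faltings' theorem in place of Hilbert's. Clark \cite{Clark} used complex
multiplication to identify $C(11,p)$ and $C(19,p)$ as quadratic twists, and
computed their signs. Combining this with the theorems of Shih and Serre, he
obtained his main result, which is Corollary \ref{main} below.

\medskip\noindent
In this note we prove that result without quoting any of these theorems. The
twist is identified by noting that an involution of a set of odd size has a
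fixed point. We then construct no covering and use no irreducibility theorem.
Instead we choose a point whose Galois representation is surjective for two
local reasons: a congruence modulo $5$ makes it irreducible, and a prime in
the denominator of $j$, found by the product formula, gives it a transvection.

\section{A Direct Form of Serre's Method}

\noindent Let $N = 11$ or $19$, let $X = X_0(N)$, and let $w$ be the
Atkin-Lehner involution. For an odd prime $p$ put $p^* = (-1)^{(p-1)/2}p$ and
$K = \Q(\sqrt{p^*})$, and let $\sigma$ be the nontrivial automorphism of $K$.
The curve $C(N,p)$ is the twist of $X$ by $w$ and $K/\Q$, so that
\[ C(N,p)(\Q) = \{ P \in X(K) : \sigma P = wP \}. \]
We write $G_M$ for the absolute Galois group of a number field $M$, and recall
three standard facts.

\medskip\noindent
(a) The curve $X$ has a smooth proper model over $\Z[1/N]$, to which $w$ and
$j$ extend. The poles of $j$ are two disjoint sections, the cusps $c = i\infty$
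and $wc$, and $1/j$ is a local parameter along $c$. The other geometric points
correspond, compatibly with Galois action, to isomorphism classes of pairs
$(E,D)$, where $E$ is an elliptic curve and $D$ a subgroup of order $N$.
Moreover $w(E,D) = (E/D, E[N]/D)$. See \cite{DR} or \cite{KM}.

\medskip\noindent
(b) The curves $X_0(11)$ and $X_0(19)$ are the elliptic curves
\[ y^2+y = x^3-x^2-10x-20, \qquad y^2+y = x^3+x^2-9x-15. \]
They have conductor $N$, sign $+1$, and respectively $5$ and $3$ rational
points \cite[11A1, 19A1]{Cremona}. They also have respectively $5$ and $3$
points over $\F_5$: the affine ones lie over $x = 0, 1$ on the first curve and
over $x = 0$ on the second.

\medskip\noindent
(c) Let $E_{/K}$ be an elliptic curve and $\lambda$ a finite place such that
$v_\lambda(j(E))$ is negative and prime to $p$. By the theory of the Tate
curve, some element of inertia at $\lambda$ acts on $E[p]$ as a transvection,
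that is, by $\left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$ in a
suitable basis \cite[Prop. V.6.1]{ATAEC}.

\begin{thm}[{\cite[Theorem 3]{Clark}}]
\label{twist}
The curve $C(N,p)$ has a rational point, and is isomorphic to the quadratic
twist of the elliptic curve $X$ by $p^*$. For $p \neq N$ its functional
equation has sign $\leg{-N}{p}$. Thus $\leg{N}{p} = -1$ is equivalent to odd
analytic rank if $p \equiv 1 \pmod 4$, and to even analytic rank if
$N \neq p \equiv 3 \pmod 4$.
\end{thm}

\noindent Proof: The set $X(\Q)$ has odd size, so the involution $w$ fixes some
$O \in X(\Q)$. Take $O$ as origin. Then $w$ is an automorphism of order two of
an elliptic curve, so $w = -1$, and twisting by $w$ is quadratic twisting.
Twisting by a quadratic character $\chi$ of conductor prime to $N$ multiplies
the sign by $\chi(-N)$ \cite[Thm. 3.66]{Shimura}, and here
$\chi = \leg{\cdot}{p}$. \qed

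\medskip\noindent
We keep $O$ as origin. Thus $C(N,p)(\Q)$ is a subgroup of $X(K)$, the cusps are
$\pm c$, and $15c = O$. For the rest of this section we suppose that
$\leg{N}{p} = -1$. This forces $p \neq 5$.

For $P \in X(K)$ with $j = j(P) \neq 0, 1728, \infty$, let $E_P$ be the elliptic
curve
\[ y^2 = x^3 + 3j(1728-j)x + 2j(1728-j)^2. \]
It has invariant $j$ and discriminant $2^{12}3^6j^2(j-1728)^3$. We regard
$PSL_2(\F_p)$ as the group of elements of $PGL_2(\F_p)$ with square determinant.
The next statement is Shih's construction, carried out at a single point.

\begin{prop}
\label{rep}
Let $P \in C(N,p)(\Q)$ with $j(P) \neq 0, 1728, \infty$. The action of $G_K$ on
the projective line $\PP(E_P[p])$ extends to a continuous homomorphism
$\rho_P : G_\Q \to PSL_2(\F_p)$.
\end{prop}

\noindent Proof: Write $P = (E,D)$ with $E = E_P$. The only automorphisms of $E$
are $\pm 1$, so $D$ is stable under $G_K$. Since $w(\sigma P) = P$, there is an
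isogeny $\varphi : \sigma E \to E$ over $\overline{\Q}$ which has kernel
$\sigma D$ and maps $(\sigma E)[N]$ onto $D$. For $g \in G_\Q$ let
$\varphi_g : gE \to E$ be the identity if $g \in G_K$, and $\varphi$ otherwise.
Let $T_g$ be the automorphism $x \mapsto \varphi_g(gx)$ of $E[p]$. Then
\[ T_gT_h\,x = \psi(ghx), \qquad \text{where } \psi = \varphi_g \circ g(\varphi_h). \]
If $g$ or $h$ lies in $G_K$, then $\psi$ has the same kernel as $\varphi_{gh}$,
so $\psi = \pm\varphi_{gh}$. If neither does, then $g(\varphi)$ maps $E[N]$ onto
$\sigma D = \ker\varphi$. In that case $\psi$ kills $E[N]$ and has degree $N^2$,
so $\psi = \pm N$. Hence $g \mapsto T_g$ is a homomorphism modulo scalars, and it
is trivial on the open subgroup $G_{K(E[p])}$.

By the Weil pairing, $\det T_g = \omega(g)\deg\varphi_g$, where $\omega$ is the
mod $p$ cyclotomic character. Both factors are squares in $\F_p^\times$ if
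$g \in G_K$, and both are nonsquares otherwise. \qed

\begin{lemma}
\label{five}
Suppose that $P \in C(N,p)(\Q)$ reduces to $O$ at a place $\mathfrak q$ of $K$
above $5$. Then $j(P) \neq 0, 1728, \infty$, and some element of
$\rho_P(G_\Q)$ has no fixed point on $\PP(E_P[p])$.
\end{lemma}

\noindent Proof: Let $A_{/\F_5}$ be the curve $y^2 = x^3+x+1$ if $N = 11$, and
$y^2 = x^3+2x+1$ if $N = 19$. It has respectively $9$ or $7$ points, so its
Frobenius $\pi$ satisfies $\pi^2 = a\pi - 5$ with $a = -3$ or $-1$. In both
cases $\mu = 2\pi - a$ satisfies
\[ \mu^2 = a^2 - 20 = -N. \]
Thus $\mu$ has degree $N$ and maps $A[N]$ onto $\ker\mu$, so $(A,\ker\mu)$ is a
point of $X(\F_5)$ fixed by $w = -1$. As $X(\F_5)$ has odd order, this point is
the reduction of $O$. Therefore $j(P)$ reduces to $j(A) \neq 0, 1728$, and $E_P$
has good reduction at $\mathfrak q$, the reduction being $A$ or a quadratic
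twist of $A$.

Suppose $p \equiv 1 \pmod 4$. Then $-N$ is a nonsquare modulo $p$, so $\mu$
preserves no line in $A[p]$. Neither does $\pi$, nor, since $p \nmid a$, does
$\pi^2$. A Frobenius element at $\mathfrak q$ acts on $E_P[p] \cong A[p]$ as
$\pm\pi$ or $\pm\pi^2$, so it is the element we want.

Suppose $p \equiv 3 \pmod 4$, a case not needed for Corollary \ref{main}.
Complex conjugation $\tau$ then lies outside $G_K$, and $T_\tau$ is induced by
an antiholomorphic endomorphism $z \mapsto \alpha\overline{z}$ of degree $N$ of
the torus $E_P(\C)$. On the period lattice this map has trace $0$ and determinant
$-N$. So $T_\tau$ has characteristic polynomial $x^2 - N$, which has no root in
$\F_p$. \qed

\begin{lemma}
\label{pole}
Let $Q \in C(N,p)(\Q)$ have infinite order, and let $S$ be a finite set of
primes. There are a multiple $P$ of $Q$ which reduces to $O$ at the places above
$5$, and a place $\lambda$ of $K$ above a prime $\ell \notin S$, such that
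$v_\lambda(j(P))$ is negative and prime to $p$.
\end{lemma}

\noindent Proof: Being fixed by $w$, the point $O$ is not a cusp, so
$j(O) \in \Q$. Enlarge $S$ to contain the primes dividing $30Np$ or the
denominator of $j(O)$. Let $\Sigma$ be the set of places of $K$ above
$S \cup \{\infty\}$. In the compact group $\prod_{v \in \Sigma} X(K_v)$, every
neighborhood of $O$ contains infinitely many multiples of $Q$. Since $j$ has
finite fibers, some multiple $R$ reduces to $O$ above $5$ and satisfies
\[ 0 < |j(R) - j(O)|_v < 1 \quad \text{for all } v \in \Sigma. \]
By the product formula, $|j(R) - j(O)|_\lambda > 1$ at a place $\lambda$ above
some prime $\ell \notin S$. Hence $v_\lambda(j(R)) < 0$, and $R$ reduces to a
cusp at $\lambda$. Replacing $R$ by $-R$ if necessary, we may write $R = c + U$,
with $U \neq O$ in the formal group of $X$ at $\lambda$.

By (a), $t(U) = 1/j(c+U)$ is a parameter for this formal group. As $\ell$ is odd
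and unramified in $K$, multiplying $U$ by $\ell$ raises $v_\lambda(t(U))$ by
exactly one \cite[Thm. IV.6.4]{AEC}. Now $\ell^4 \equiv 1 \pmod{15}$, so
$\ell^4R = c + \ell^4U$, and
\[ v_\lambda(j(\ell^4R)) = v_\lambda(j(R)) - 4. \]
Since $p \nmid 4$, one of $R$ and $\ell^4R$ will serve as $P$. \qed

\begin{thm}[Serre's criterion for $N = 11, 19$]
\label{criterion}
If $\leg{N}{p} = -1$ and $C(N,p)$ has positive rank, then there are infinitely
many linearly disjoint extensions of $\Q$ with group $PSL_2(\F_p)$.
\end{thm}

\noindent Proof: It is enough to find one such extension linearly disjoint from
a given Galois number field $M$. Take $P$, $\lambda$ and $\ell$ from Lemma
\ref{pole}, with $S$ the set of primes ramified in $M$. By (c), some element $h$
of inertia at $\lambda$ acts as a transvection; let $x \in \PP(E_P[p])$ be its
fixed point. By Lemma \ref{five}, some $g \in G_\Q$ moves $x$. Then $\rho_P(h)$
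and $\rho_P(ghg^{-1})$ are transvections with different fixed points. In a
suitable basis their powers are all the upper and lower unipotent matrices, so
they generate $PSL_2(\F_p)$. Both $h$ and $ghg^{-1}$ lie in $G_M$, because $\ell$
is unramified in $M$. Thus $\rho_P(G_M) = PSL_2(\F_p)$, and the fixed field of
$\ker\rho_P$ is the required extension. \qed

\medskip\noindent
Clark's main result follows.

\begin{cor}[{\cite[Corollary 4]{Clark}}]
\label{main}
Suppose that every elliptic curve over $\Q$ of odd analytic rank has a rational
point of infinite order. If a prime $p \equiv 1 \pmod 4$ is a nonsquare modulo at
least one of $11$ and $19$, then $PSL_2(\F_p)$ occurs infinitely often over $\Q$.
\end{cor}

\noindent Proof: By quadratic reciprocity, $\leg{N}{p} = -1$ for $N = 11$ or
$19$. By Theorem \ref{twist}, $C(N,p)$ has odd analytic rank, hence positive
rank, and Theorem \ref{criterion} applies. \qed

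\section{Examples}

\noindent Example 1: The computations of \cite[\S 3]{Clark} show that the
hypotheses of Theorem \ref{criterion} hold, for one of the two values of $N$, at
$614$ primes not covered by Shih or Malle. All of the resulting realizations are
therefore recovered. Two of these primes, $4079$ and $5591$, are $3$ modulo $4$,
which is why we included that case in Lemma \ref{five}.

\medskip\noindent
Example 2: The two local conditions can be checked by hand. Take $N = 11$ and
$p = 17$, and identify $X$ with the cubic in (b) so that $O$ is at infinity. The
point $Q$ with
\[ x = 21/4, \qquad 2y+1 = 13\sqrt{17}/4 \]
lies in $C(11,17)(\Q)$. As $5$ is inert in $K$, it reduces to a point of the
quadratic twist of $X_{/\F_5}$, which has $12 - 5 = 7$ points. So $7Q$ reduces to
$O$ above $5$. The point $T = (16,60)$ generates $X(\Q)$, and $x(Q) - 16 = -43/4$.
Hence $Q \equiv T$ modulo a prime $\lambda$ above $43$, but not modulo
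$\lambda^2$. Choose $k \in \{7,14,21,28\}$ with $kT = c$. Then
$v_\lambda(j(kQ)) = -1$, and $\rho_{kQ}$ cuts out a $PSL_2(\F_{17})$-extension of
$\Q$ ramified at $43$.

\section{Some Remarks}

\noindent The plan of using twists of positive rank is Serre's, and the
statements of Theorem \ref{twist} and Corollary \ref{main}, together with the
sign computation, are Clark's. Proposition \ref{rep} is due in substance to Shih
\cite{Shih, Shih2}. Its proof is the usual one for $\Q$-curves, as in
\cite[Ch. 5]{TGT}, \cite{ES} and \cite[\S 2]{Fernandez}; the last reference also
has a form of our computation with complex conjugation. Deducing surjectivity
from irreducibility and a Tate curve is a device of Serre \cite[Ch. IV]{Abelian}.
That a specialization ramifies where it meets a branch point is a general
principle, for which see Beckmann \cite{Beckmann}. What we add is the use of odd
order in place of complex multiplication, and the choice of point in Lemmas
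\ref{five} and \ref{pole}, which takes the place of Faltings' theorem.

\medskip\noindent
Zannier \cite[Theorem 2]{Zannier} has proved an irreducibility theorem for
coverings of powers of a non-CM elliptic curve, which offers another way around
Faltings' theorem. It too works with points congruent to torsion points, but it
draws on Chebotarev's theorem, Serre's open image theorem and elliptic Kummer
theory. Here the origin and the prime $5$ are enough. Faltings' theorem does
give a further conclusion, not needed for Corollary \ref{main}: that $\rho_P$ is
surjective for all but finitely many $P$.

\medskip\noindent
Even the finiteness of $X(\Q)$, quoted in (b), can be dispensed with. The modular
unit $\Delta(Nz)/\Delta(z)$ shows that the difference of the cusps is torsion.
Hence $w$ permutes the rational torsion points of $(X,c)$. Their number divides
$\#X(\F_5)$, and they can replace $X(\Q)$ throughout Section 2.

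\section*{Appendix: Regular Realizations When $\leg{11}{p} = -1$}

\noindent Nothing above depends on this appendix. At the cost of invoking
canonical models, we can make the case $N = 11$ of Corollary \ref{main}
unconditional, by applying Shih's twist to the Shimura curve of discriminant
$22$. We have not found the following statement in the literature. The recent
list of regular realizations of $PSL_2(\F_p)$ in \cite[\S 1]{DG} contains only
those of Shih and Malle.

\begin{thm}
\label{regular}
If $p$ is an odd prime with $\leg{11}{p} = -1$, then $PSL_2(\F_p)$ occurs
regularly, and hence infinitely often, over $\Q$.
\end{thm}

\noindent Let $B_{/\Q}$ be the quaternion algebra of discriminant $22$, let $\OO$
be a maximal order, and let hats denote finite adelizations. We use Shimura's
theorem in the following form \cite{Deligne}, \cite[\S 1]{Carayol}. For compact
open $H \subset \widehat B^\times$, the curves
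\[ V_H(\C) = B^\times \backslash (\C \setminus \R) \times \widehat B^\times / H \]
have models over $\Q$ for which the projections and the right action of
$\widehat B^\times$ are defined over $\Q$. The reduced norm identifies the set of
geometric components of $V_H$ with
$\Q_{>0} \backslash \widehat\Q^\times / \nrd H$, and $G_\Q$ acts on this set
through the reciprocity map. We also use that $V = V_{\widehat\OO^\times}$ has
genus zero \cite{Voight}.

\medskip\noindent
Proof: Let $H$ consist of the elements of $\widehat\OO^\times$ which are scalar
modulo $p$. Then $\nrd H$ consists of the units which are squares modulo $p$. So
$V_H$ is irreducible over $\Q$, and its function field $F$ has constant field
$K = \Q(\sqrt{p^*})$. The normalizer of $\widehat\OO$ in $\widehat B^\times$ acts
on $V_H$ with kernel $\Q^\times H$, since only scalars in $B^\times$ fix a general
point of $\C \setminus \R$. The quotient by this kernel is
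\[ \Gamma = PGL_2(\F_p) \times W, \qquad W = \{w_1, w_2, w_{11}, w_{22}\} \cong (\Z/2\Z)^2, \]
where, for $q = 2, 11$, the element $w_q$ is the class of the idele which is a
uniformizer of $B \otimes \Q_q$ at $q$ and is $1$ elsewhere. The fixed field
$F_0 = F^\Gamma$ is the function field of $V/W$. Define characters of $\Gamma$ by
\[ \delta(g,w_d) = \leg{\det g}{p}, \qquad \eta(g,w_d) = \leg{d}{p}. \]
Taking reduced norms shows that $\Gamma$ acts on the two geometric components of
$V_H$, and so on $K$, through $\delta\eta$. By hypothesis $\eta$ is nontrivial on
$W$. Hence $F^W$ has constant field $\Q$, and it is Galois over $F_0$ with group
$PGL_2(\F_p)$. It remains to show that the quadratic extension of $F_0$ cut out by
$\delta$ is a rational function field over $\Q$.

The group $W$ acts faithfully on the genus zero curve $V$, so each of its three
involutions has two geometric fixed points. Point stabilizers are cyclic, so the
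three pairs are disjoint, and each is a single $W$-orbit. Each pair is also
Galois stable. Thus $V \to V/W$ has three branch points, one for each involution,
and all three are rational. In particular $V/W \cong \PP^1$. The character $\eta$
is $-1$ on exactly two of the involutions, so the quadratic extension it cuts out
is branched at exactly two points, both rational. We may therefore write
$F_0 = \Q(t)$ in such a way that this extension is $F_0(\sqrt t)$. Since
$\delta\eta$ cuts out $F_0(\sqrt{p^*})$, the character $\delta$ cuts out
$F_0(\sqrt{p^*t}) = \Q(s)$, where $s^2 = p^*t$. So $F^W/\Q(s)$ is regular, with
group $PSL_2(\F_p)$. \qed

\medskip\noindent
We do not know how to remove the hypothesis on ranks from Corollary \ref{main}
in the case $N = 19$.

\end{document}
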